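# A short proof of 2-approximate APSP beyond constant distance in Õ(n²) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Shandilya showed that in an unweighted undirected graph, all distances above a constant $c\le 906$ can be 2-approximated in $n^2\,\mathrm{polylog}\,n$ time. We give a four-step algorithm with a three-case analysis. Beyond textbook tools, the proof uses only two classical bounds on matrix multiplication. It lowers the threshold to $28$ and gives stretch $17/9+\varepsilon$ with a constant additive error.

## 1. Introduction

Let $G=(V,E)$ be a simple, unweighted, undirected graph with $n\ge2$ vertices and distance function $d$. The notation $\tilde O$ hides only polylogarithmic factors. "With high probability" means with probability at least $1-n^{-C}$, for any desired constant $C$.

### Previous results

In $\tilde O(n^2)$ time one can estimate every distance $D$ by a value between $D$ and $2D+1$ [2, 3, 12]. Removing the $+1$ within this time bound has proved difficult.

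- Dor, Halperin and Zwick [6] obtain stretch 2 above a distance threshold of $O(\log n)$.
- Gupta [8] lowered the threshold to $O(\log\log n)$.
- Gupta and Shandilya [9] lowered it to $906$.

For all pairs, the algorithms of Dory et al. [7] and Saha and Ye [11] now give stretch 2 in $n^{2+o(1)}$ time. This follows from the recent bound $\omega(1,\frac12,1)=2$ [14], as Saggi and Sapir observe [10, Appendix B]. It does not imply the theorem of [9], because the $n^{o(1)}$ factor is not known to be polylogarithmic. I know of no earlier proof of that theorem other than the original.

### The result

**Theorem.** *Fix $\varepsilon>0$. There is a randomized algorithm that runs in $\tilde O(n^2)$ time with high probability and always outputs values $\delta(s,t)\in\mathbb Z\cup\{\infty\}$ with*
$$d(s,t)\ \le\ \delta(s,t)\ \le\ (1+\varepsilon)\Big(\tfrac{17}{9}\,d(s,t)+4\Big)\qquad\text{for all }s,t\in V.$$
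*For $\varepsilon=1/1000$, it gives $\delta(s,t)\le 2d(s,t)$ whenever $d(s,t)\ge 28$.*

The last sentence is the main theorem of [9], with $28$ in place of $906$. We use the following two facts about Boolean matrix products.

- **Square products** (Coppersmith and Winograd [5]). Two $N\times N$ matrices can be multiplied in $O(N^{2.38})$ time.
- **Thin products** (Coppersmith [4]; see [15] for an algorithmic exposition). If $M\le N^{0.172}$, an $N\times M$ matrix and an $M\times N$ matrix can be multiplied in $\tilde O(N^2)$ time.

### What is new

The proof in [9] imports the two main subroutines of [8] and adapts them to a sampling hierarchy with bounded clusters [13]. It also calls the stretch-2 algorithm of [2] and a $(2D+1)$-approximation algorithm. We need none of these as black boxes. There are two main changes.

1. **We enumerate from one end of the path only.** A Dijkstra computation from a nearby sampled vertex completes the path. No bound on cluster sizes is needed, so independent sampling suffices. We can also afford balls of size $n^{1/6}$, where [9] uses $n^{1/16}$.
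2. **One square min-plus product replaces the machinery of [8].** Balls of size $n^{1/6}$ come from a sample of about $n^{5/6}$ vertices. Since $\frac56\cdot 2.38<2$, we can multiply matrices indexed by the whole sample.

The split into a sparse and a dense case near the middle of the path is due to [9], as is the use of a thin product in the dense case. Searching sparse subgraphs from samples goes back to [1, 6], and passing a vertex's estimates to its pivot comes from [2]. Min-plus products through a sample appear in [7, 11], and approximating such products by rounding follows [16]. We prove what we need of these techniques below.

## 2. Samples and sweeps

Let $\lambda=\lceil\log_2 n\rceil$, and call $0,\dots,\lambda$ the *levels*. Put $S_0=V$. For $1\le i\le\lambda$, form $S_i$ by keeping each vertex of $S_{i-1}$ independently with probability $1/2$. Put $S_{\lambda+1}=\emptyset$. Define
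$$r_i(v)=d(v,S_i),\qquad B_i(v)=\{x: d(v,x)<r_i(v)\}.$$
If $r_i(v)<\infty$, the *pivot* $p_i(v)$ is a vertex of $S_i$ nearest to $v$.

For each level $i$, define a spanning subgraph $G_i$ as follows. Every vertex scans its adjacency list and selects the edges up to and including the first edge that leads to $S_{i+1}$. If there is no such edge, it selects all its edges. Let $G_i$ consist of all selected edges, and let $d_i$ be its distance function. By construction:

> $(\star)$ If some edge at $v$ is missing from $G_i$, then $G_i$ contains an edge from $v$ to $S_{i+1}$.

Computing $r_i$, $p_i$ and $G_i$ takes $O(n^2)$ time per level, using one breadth-first search from the set $S_i$.

**Lemma 1.** *With high probability, for all levels $i$ and vertices $v$,*
$$|S_i|=\tilde O(n/2^i),\qquad |B_i(v)|=\tilde O(2^i),\qquad |E(G_i)|=\tilde O(n2^i).$$

*Proof.* Each vertex lies in $S_i$ independently with probability $2^{-i}$, so the first claim is a Chernoff bound. A fixed set of at least $C2^i\ln n$ vertices avoids $S_i$ with probability at most $n^{-C}$. For each $v$ and $i$, apply this to an initial segment of the vertices sorted by distance from $v$, and to an initial segment of the adjacency list of $v$. A union bound gives the other two claims. For $G_\lambda=G$ the edge bound is trivial. ∎

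All running times below assume these size bounds. The bounds on the estimates hold for every outcome of the sampling.

We maintain a symmetric table $\delta$, initially $0$ on the diagonal and $\infty$ elsewhere. To *offer* a value to $(s,t)$ is to replace $\delta(s,t)$ and $\delta(t,s)$ by that value if it is smaller. Every finite value offered will be an integer and a sum of upper bounds on the lengths of the pieces of an $s$–$t$ walk. Hence $\delta\ge d$ throughout.

**Procedure Sweep.** Let $\delta^\circ$ be a copy of the current table. For each level $i$ and each $u\in S_i$, let $U=\{s:p_i(s)=u\}$ and compute
$$f(t)=\min_{s'\in U,\ y\in V}\big(r_i(s')+\delta^\circ(s',y)+d_i(y,t)\big)\qquad\text{for all }t\in V.$$
Then offer $r_i(s)+f(t)$ to $(s,t)$ for all $s\in U$ and $t\in V$.

To compute $f$, give each $y$ the initial label $\min_{s'\in U}(r_i(s')+\delta^\circ(s',y))$ and run Dijkstra's algorithm once in $G_i$. The cost for one $u$ is $\tilde O(n|U|+n2^i)$. At level $i$ the sets $U$ are disjoint, and there are $\tilde O(n/2^i)$ of them. So a sweep takes $\tilde O(n^2)$ time.

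Taking $s'=s$ and $s'=p_i(s)$ in turn shows that after a sweep, for all $i,s,y,t$ with $r_i(s)<\infty$,
$$\delta(s,t)\le 2r_i(s)+\delta^\circ(s,y)+d_i(y,t),\tag{1}$$
$$\delta(s,t)\le r_i(s)+\delta^\circ(p_i(s),y)+d_i(y,t).\tag{2}$$

The next lemma chooses a level at which to apply (1).

**Lemma 2.** *Let $P$ be a shortest $s$–$t$ path and let $0\le j\le d(s,t)$ be an integer. There is a level $i$ with $\min\{r_i(s),r_i(t)\}\le j$ such that $G_i$ contains the first $j$ and the last $j$ edges of $P$.*

*Proof.* Take the largest level $i$ with $\min\{r_i(s),r_i(t)\}\le j$. It exists because $r_0=0$. Then $r_{i+1}(s)$ and $r_{i+1}(t)$ are both at least $j+1$. Each edge in question has an endpoint $v$ within distance $j-1$ of $s$ or $t$. Thus $r_{i+1}(v)\ge2$, and the edge lies in $G_i$ by $(\star)$. ∎

**Lemma 3.** *Let $\delta_1$ be the result of one sweep on the initial table. For all $s,t$:*

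*(a) $\delta_1(s,t)\le 2d(s,t)+1$.*

*(b) For every level $m$ and every $w\in S_m$, some $z\in S_m$ satisfies*
$$\delta_1(s,z)+\delta_1(z,t)\le d(s,w)+d(w,t)+2.$$

*Proof.* We may assume that the right-hand sides are finite.

(a) Apply Lemma 2 with $j=\lceil d(s,t)/2\rceil$. Then $G_i$ contains the whole path, and by symmetry we may assume $r_i(s)\le j$. Inequality (1) with $y=s$ gives $\delta_1(s,t)\le 2j+d(s,t)\le 2d(s,t)+1$.

(b) Let $Q$ be a shortest $s$–$w$ path followed by a shortest $w$–$t$ path. Take the largest level $i$ such that some vertex $q$ of $Q$ has $r_i(q)\le1$, and put $z=p_i(q)$. Since $w$ lies on $Q$, we have $i\ge m$, so $z\in S_m$.

No vertex of $Q$ has a neighbor in $S_{i+1}$. By $(\star)$, $G_i$ contains every edge incident to a vertex of $Q$. Hence $d_i(z,s)+d_i(z,t)\le |Q|+2$, where $|Q|$ is the length of $Q$. Finally, $r_i(z)=0$ and $\delta^\circ(z,z)=0$, so (1) gives $\delta_1(z,\cdot)\le d_i(z,\cdot)$. ∎

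## 3. The algorithm

We need one more procedure, an approximate min-plus product. Let
$$T=\{0\}\cup\big\{\lfloor(1+\varepsilon)^h\rfloor : h=0,1,\dots,\lceil\log_{1+\varepsilon}(2n)\rceil\big\}.$$

**Procedure Product$(X,Z)$.** For each $\sigma,\tau\in T$, use one Boolean matrix product to find all pairs $x,x'\in X$ for which some $z\in Z$ has $\delta_1(x,z)\le\sigma$ and $\delta_1(z,x')\le\tau$. Offer $\sigma+\tau$ to these pairs.

This uses $O(\log^2n)$ products of an $|X|\times|Z|$ matrix with a $|Z|\times|X|$ matrix. By Lemma 3(a), every finite entry $e$ of $\delta_1$ is an integer at most $2n$, so $T$ has an element in $[e,(1+\varepsilon)e]$. After the procedure, therefore,
$$\delta(x,x')\le(1+\varepsilon)\big(\delta_1(x,z)+\delta_1(z,x')\big)\qquad\text{for all }x,x'\in X,\ z\in Z.\tag{3}$$

Put $k=\lceil\lambda/6\rceil$, $A=S_k$ and $L=S_{\lambda-k}$. Then $|A|=\tilde O(n^{5/6})$ and $|L|=\tilde O(n^{1/6})$.

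> **Algorithm.**
>
> 1. Sweep, and save the resulting table as $\delta_1$.
> 2. Run Product$(A,A)$ and Product$(V,L)$.
> 3. For each $x$, list $\mathrm{Near}(x)=\{y:\delta_1(x,y)<d(x,L)\}$. For all $s\in V$, $x\in B_k(s)$ and $y\in \mathrm{Near}(x)$, offer $d(s,x)+\delta_1(x,y)$ to $(s,y)$.
> 4. Sweep again, and output $\delta$.

**Running time.** Steps 1 and 4 take $\tilde O(n^2)$ time. So does Step 2, by the two matrix multiplication bounds, since $\frac56\cdot2.38<2$ and $\frac16<0.172$.

In Step 3, find $B_k(s)$ and the distances $d(s,x)$ by a breadth-first search from $s$ to depth $r_k(s)-1$. The search scans only the adjacency lists of vertices at depth at most $r_k(s)-2$, whose neighbors all lie in $B_k(s)$. It therefore examines $O(|B_k(s)|^2)=\tilde O(n^{1/3})$ edges.

Listing the sets $\mathrm{Near}(x)$ takes $O(n^2)$ time. Since $\delta_1\ge d$, we have $\mathrm{Near}(x)\subseteq B_{\lambda-k}(x)$. The number of triples $(s,x,y)$ is thus
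$$n\cdot\tilde O(2^k)\cdot\tilde O(2^{\lambda-k})=\tilde O(n^2).$$

## 4. The approximation guarantee

Fix $s,t$ with $D=d(s,t)<\infty$ and a shortest $s$–$t$ path $P$. Write $D=a+\ell+j$, where
$$a=\lfloor 4D/9\rfloor,\qquad \ell=\lfloor 2D/9\rfloor,\qquad j=D-a-\ell.$$
We show that the output satisfies
$$\delta(s,t)\le(1+\varepsilon)\big(D+\max\{\,2a+4,\ \ \ell+2j+1,\ \ 4\ell+4\,\}\big).\tag{4}$$
From now on, $\delta^\circ$ denotes the table at the start of Step 4.

**Case 1: an endpoint is within distance $a$ of $A$.** By symmetry assume $r_k(s)\le a$. Let $u=p_k(s)$, and let $Q$ be a shortest $u$–$t$ path, so that $|Q|\le a+D$. We claim that some $v\in A$ satisfies
$$d(u,v)+d_k(v,t)\le |Q|+2.$$
If $Q$ lies in $G_k$, take $v=u$. Otherwise consider the last edge of $Q$ missing from $G_k$, and let $b$ be its endpoint nearer to $t$. By $(\star)$, $G_k$ has an edge from $b$ to some $v\in S_{k+1}\subseteq A$. Then $d(u,v)\le d(u,b)+1$ and $d_k(v,t)\le1+d(b,t)$, which proves the claim.

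Apply Lemma 3(b) to the pair $u,v$, with $m=k$ and $w=u$. Together with (3) for Product$(A,A)$, it gives $\delta^\circ(u,v)\le(1+\varepsilon)(d(u,v)+2)$. By (2),
$$\delta(s,t)\le a+(1+\varepsilon)\big(d(u,v)+2\big)+d_k(v,t)\le(1+\varepsilon)(D+2a+4).$$

**Setup for the other cases.** Now $r_k(s)>a$ and $r_k(t)>a$. Let $i$ be the level that Lemma 2 gives for $P$ and $j$. Exchanging $s$ and $t$ if necessary, assume $r_i(s)\le j$. Let $x$ and $y$ cut $P$ into pieces of lengths $a$, $\ell$ and $j$:
$$s\ \xrightarrow{\quad a\quad}\ x\ \xrightarrow{\quad \ell\quad}\ y\ \xrightarrow{\quad j\quad}\ t .$$
Then $x\in B_k(s)$ and $d_i(y,t)=j$. Lemma 3(a) gives $\delta_1(x,y)\le2\ell+1$.

**Case 2: $y\in\mathrm{Near}(x)$.** Step 3 ensures $\delta^\circ(s,y)\le a+2\ell+1$. By (1),
$$\delta(s,t)\le 2j+(a+2\ell+1)+j=D+\ell+2j+1.$$

**Case 3: $y\notin\mathrm{Near}(x)$.** Then $d(x,L)\le\delta_1(x,y)\le2\ell+1$. Since $x$ lies on $P$, some $w\in L$ has $d(s,w)+d(w,t)\le D+4\ell+2$. Lemma 3(b) with $m=\lambda-k$, together with (3) for Product$(V,L)$, gives
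$$\delta(s,t)\le(1+\varepsilon)(D+4\ell+4).$$

This proves (4). Each term in its maximum is at most $\frac89D+4$. For the first and third terms this is immediate. For the second,
$$\ell+2j+1=2D-2a-\ell+1\le 2D-2\big(\tfrac49D-1\big)-\big(\tfrac29D-1\big)+1=\tfrac89D+4.$$
Hence $\delta(s,t)\le(1+\varepsilon)(\frac{17}9D+4)$.

Finally, let $\varepsilon=1/1000$ and $D\ge28$. Then $\delta(s,t)\le1.891D+4.004<2D+1$. Since $\delta(s,t)$ is an integer, $\delta(s,t)\le2D$. This completes the proof of the theorem. ∎
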